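\documentclass{siamltex}
\newtheorem{property}{Property}

\title{$L(2,1)$-labeling is NP-complete for unit interval graphs and bipartite permutation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an $L(2,1)$-labeling, vertices receive nonnegative integers so that neighbors differ by at least two and vertices at distance two differ. The least possible largest label is denoted by $\lambda(G)$. It can be computed in linear time for trees, but few other tractable classes are known. Two natural candidates are unit interval graphs, where $2\omega-2\le\lambda\le2\omega$ has been known since 1994, and bipartite permutation graphs, where $\mathit{bc}\le\lambda\le\mathit{bc}+1$ has been known since 2009. Here $\omega$ and $\mathit{bc}$ are the orders of a largest clique and a largest biclique. We prove that, for both classes, it is NP-complete to decide whether the lower bound is attained. Both results extend to $L(p,1)$-labeling for every fixed $p\ge2$. In particular, these problems are NP-hard for interval, circular-arc and permutation graphs.
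\end{abstract}

\section{Introduction}
Let $p$ be a positive integer. A map $f$ from the vertices of a graph $G$ to the nonnegative integers is an \emph{$L(p,1)$-labeling} if $|f(x)-f(y)|\ge p$ for every edge $xy$, and $f(x)\ne f(y)$ whenever $x$ and $y$ are at distance two. It is a \emph{$\mu$-labeling} if no label exceeds $\mu$. We write $\lambda_{p,1}(G)$ for the least such $\mu$, and $\lambda(G)$ for $\lambda_{2,1}(G)$.

The notion models frequency assignment, and the case $p=2$, introduced by Griggs and Yeh \cite{GY}, is the most studied; see the surveys \cite{Cal,Survey}. Transmitters of equal range placed along a line form a unit interval graph, so this class is the simplest geometric setting of the problem.

\smallskip\noindent{\bf Related Work:}
Computing $\lambda$ is NP-hard in general \cite{GY}. It stays so for planar, bipartite and split graphs \cite{BKTL}, for graphs of treewidth two \cite{FGK}, and, by a recent result of Ono \cite{Ono}, for unit disk graphs. Polynomial time algorithms are known for cographs and trees \cite{CK} and for outerplanar graphs \cite{Kol}. For trees, $\lambda$ is $\Delta+1$ or $\Delta+2$, where $\Delta$ is the maximum degree. Hasunuma, Ishii, Ono and Uno \cite{HIOU} decide between these values in linear time, and they also solve $L(p,1)$-labeling of trees in linear time for constant $p$.

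Two classes with a linear structure are in a similar position, in that only a few values of $\lambda$ are possible. Sakai \cite{Sak} proved
\[
2\omega(G)-2\le\lambda(G)\le2\omega(G)
\]
for unit interval graphs. Araki \cite{Ara} gave a polynomial time algorithm for bipartite permutation graphs that establishes
\[
\mathit{bc}(G)+p-2\le\lambda_{p,1}(G)\le\mathit{bc}(G)+2p-3 .
\]
Bounds and approximation algorithms are also known for interval, circular-arc and permutation graphs \cite{BKTL,CCOP,PPP,Yet}. The abstract of an unpublished progress report \cite{SKK} mentions that the problem is NP-complete for general interval graphs. We know of no published proof of this. To our knowledge, the complexity has remained open for unit interval graphs, for permutation graphs and for bipartite permutation graphs.

\smallskip\noindent{\bf Our Contributions:}
We settle these cases. For every fixed $p\ge2$, the following problems are NP-complete.
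\begin{itemize}
\item Decide whether a connected unit interval graph has $\lambda_{p,1}=p(\omega-1)$ (Theorems \ref{thm:unit} and \ref{thm:unitp}).
\item Decide whether a connected bipartite permutation graph has $\lambda_{p,1}=\mathit{bc}+p-2$ (Theorem \ref{thm:bip}).
\end{itemize}
Thus, unless P${}={}$NP, the algorithms for trees have no polynomial time counterpart for either class, and Araki's additive error of one for $p=2$ is optimal. Hardness follows for every superclass, including interval, proper circular-arc, strongly chordal, permutation and convex bipartite graphs. The condition $p\ge2$ is sharp. Both classes consist of cocomparability graphs, whose squares are again cocomparability graphs \cite{Dam} and can be colored in polynomial time.

Our graphs carry sets of labels from left to right along cyclically ordered \emph{tracks}. Passing colors through nearly saturated cliques is an idea from the hardness proofs for circular-arc coloring \cite{GJMP} and for precoloring extension on unit interval graphs \cite{Marx}. Here, however, no vertex can be precolored, and the obvious local constraints are all satisfied by using the labels in increasing order. We overcome this by forcing the tracks to rotate. We can then require any chosen arc of tracks to hold consecutive labels, and such requirements can exclude the increasing order. The label sets are preserved only approximately, which keeps the gadgets simple. A Decoding Lemma removes the accumulated error.

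\smallskip\noindent{\bf Organization of this Paper:}
Section \ref{sec:pre} fixes notation. Section \ref{sec:tracks} introduces tracks and states the Decoding Lemma. Section \ref{sec:unit} treats $L(2,1)$-labeling of unit interval graphs, and Section \ref{sec:ext} extends the result to $p\ge3$. Section \ref{sec:bip} treats bipartite permutation graphs. Section \ref{sec:decode} proves the Decoding Lemma, and Section \ref{sec:end} lists open problems.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and Notations}
Graphs are finite and simple, and $N[v]$ is the closed neighborhood of $v$. To \emph{join} two vertex sets is to add all edges between them. A \emph{biclique} is a complete bipartite subgraph with both sides nonempty. The largest orders of a clique and of a biclique are $\omega(G)$ and $\mathit{bc}(G)$. Clearly $\lambda_{p,1}(G)\ge p(\omega(G)-1)$. The labels on a biclique are distinct, and some two successive ones lie on opposite sides, so $\lambda_{p,1}(G)\ge\mathit{bc}(G)+p-2$. Both decision problems above therefore belong to NP.

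Put $[k]=\{0,\dots,k-1\}$. An \emph{interval} of $[k]$ is a set of consecutive integers, and a \emph{cyclic interval} is a set of integers consecutive modulo $k$. Two sets are \emph{$\delta$-close} if their symmetric difference has at most $\delta$ elements. For sets $X_1,\dots,X_n$ we write $X_{\le i}=X_1\cup\dots\cup X_i$, and similarly $X_{<i}$, $X_{\ge i}$ and $X_{>i}$.

\subsection{Vertex Orderings}
A vertex ordering is an \emph{umbrella ordering} if $u<v<w$ and $uw\in E(G)$ imply $uv,vw\in E(G)$. We use two known characterizations and one observation.

\begin{property}[\cite{LO}]\label{pr:unit}
A graph is a unit interval graph if and only if it has an umbrella ordering.
\end{property}

\begin{property}[\cite{SBS}]\label{pr:bip}
A bipartite graph is a permutation graph if and only if its two sides can be ordered so that $a<a'$, $b<b'$ and $ab',a'b\in E(G)$ imply $ab,a'b'\in E(G)$.
\end{property}

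\begin{property}\label{pr:between}
If $x<y<x'$ in an umbrella ordering and $y$ is adjacent to neither $x$ nor $x'$, then $x$ and $x'$ are at distance at least three.
\end{property}

Indeed, a path of length at most two from $x$ to $x'$ either passes through $y$ or has an edge that jumps over $y$. In both cases $y$ is adjacent to $x$ or $x'$.

\subsection{The Packing Problem}
All our reductions start from the following problem. The input consists of positive integers $a_1,\dots,a_r$, $D$ and $m\ge2$, written in unary, with $\sum_\ell a_\ell=mD$. The instance is \emph{solvable} if the items $a_\ell$ can be divided into $m$ groups, each of sum $D$. The problem contains {\sc 3-Partition} and is NP-complete \cite{GJ}. We fix an instance for the rest of the paper.

\section{Tracks and Layouts}\label{sec:tracks}

\subsection{Encoding a Packing}
Let $N=m(D+1)$, and regard $1,\dots,N$ as cyclically ordered \emph{tracks}. An \emph{arc} is a nonempty proper subset of cyclically consecutive tracks. Put
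\[
U=\{1,\dots,mD\},\qquad S=\{mD+1,\dots,N\}.
\]
Divide $U$ into consecutive \emph{item arcs} $I_1,\dots,I_r$ with $|I_\ell|=a_\ell$. The \emph{ladder arcs} $J_1\subset\dots\subset J_{2m-1}$ start at the boundary between $U$ and $S$ and grow alternately into $S$ and into $U$:
\begin{eqnarray*}
J_{2i-1}&=&\{(m-i)D+1,\dots,mD+i-1\}\qquad(1\le i\le m),\\
J_{2i}&=&\{(m-i)D+1,\dots,mD+i\}\qquad(1\le i<m).
\end{eqnarray*}

Let $L$ be a large integer, specified in each reduction, and let $k=NL$. The elements of $[k]$ are called \emph{slots}. For $1\le b\le N$, \emph{block} $b$ is the set $\{(b-1)L,\dots,bL-1\}$. A block whose number is divisible by $D+1$ is a \emph{separator}. The remaining slots form $m$ intervals of $DL$ slots each, called \emph{bins}.

An \emph{arrangement} is a bijection from tracks to blocks. Number the tracks in the order in which they enter the chain $J_1\subset\dots\subset J_{2m-1}\subset\{1,\dots,N\}$, breaking ties by increasing track number. This defines an arrangement $\pi$ with
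\begin{equation}\label{eq:pi}
\pi(J_t)=\{1,\dots,|J_t|\}\qquad(1\le t\le2m-1).
\end{equation}
It maps $S$ onto the separators.

\begin{lemma}\label{lem:encode}
If the instance is solvable, there is an arrangement $\pi'$ that agrees with $\pi$ on $S$ and maps each item arc increasingly onto consecutive blocks.
\end{lemma}

\begin{proof}
Fill the $i$th bin with the item arcs of the $i$th group, one after another.
\end{proof}

\subsection{Decoding a Packing}
An arbitrary labeling need not respect the blocks, so we need a more general notion. A \emph{layout} is a map $P$ from slots to tracks under which every track receives exactly $L$ slots. For a set $J$ of tracks, $P[J]$ denotes the set of slots mapped into $J$. If two layouts $P,Q$ differ on at most $\delta$ slots, then $P[J]$ and $Q[J]$ are $\delta$-close for every $J$.

\begin{lemma}[Decoding Lemma]\label{lem:decode}
Let $\delta\ge1$ and $L>12N\delta$. Suppose that layouts $P$ and $P'$ satisfy the following.
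\begin{enumerate}
\item[(a)] For every $t$, both $P[J_t]$ and its complement are $\delta$-close to intervals.
\item[(b)] $P'[U]$ is $\delta$-close to $P[U]$.
\item[(c)] For every $\ell$, $P'[I_\ell]$ is $\delta$-close to a cyclic interval.
\end{enumerate}
Then the instance is solvable.
\end{lemma}

Informally, (a) forces the tracks of $U$ to hold the bins, (b) allows those tracks to exchange slots among themselves, and (c) forces each item to fit into one bin. The proof is in Section \ref{sec:decode}.

\section{Unit Interval Graphs}\label{sec:unit}
In this section $p=2$ and $L=500N^5$. We construct a unit interval graph with clique number $k$ that has a $(2k-2)$-labeling exactly when the instance is solvable.

\subsection{The Rotation Gadget}
A \emph{station} is a clique of $k$ vertices, divided into $N$ \emph{cells} of $L$ vertices, one for each track. The cells are listed in the cyclic order of the tracks, beginning with some track. In a $(2k-2)$-labeling, a station uses every even label exactly once. It thus defines a layout, which maps slot $s$ to the track of the vertex labeled $2s$.

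A gadget connects a left station $K$ to a right station $K'$. The station $K$ is divided into $n\ge2$ consecutive \emph{classes} $X_1,\dots,X_n$, where $X_i$ consists of $\tau_i\ge1$ cells. The class $X_i'$ of $K'$ has the cells of the same tracks as $X_i$, but the last class is moved to the front. The gadget also has a parameter $j$ with $1\le j\le n-1$. We allow $j>1$ only when all $\tau_i$ equal one.

The vertices of the gadget are ordered as follows:
\[
\underbrace{X_1,\dots,X_n}_{K},\ \
\underbrace{Y_1,\dots,Y_n}_{Y},\ \
\underbrace{z_1,\dots,z_{n-1}}_{Z},\ \
\underbrace{W_1,\dots,W_{n-1}}_{W},\ \
\underbrace{X'_n,X'_1,\dots,X'_{n-1}}_{K'} .
\]
Each $z_i$ is a single vertex. The other new sets have sizes
\[
|Y_i|=\tau_i(L-1)\ \ (i\ne j),\qquad |Y_j|=\tau_j(L-1)+j-1,\qquad |W_i|=\tau_i(L-3).
\]
The sets $K,Y,Z,W,K'$ are cliques. In addition, we join
\begin{enumerate}
\item[(E1)] $X_h$ to $Y_i$ for $h>i$;
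\item[(E2)] $Y_h$ to $z_i$ for $h>i$;
\item[(E3)] $z_h$ to $W_i$ for $h\ge i$;
\item[(E4)] $W$ to $X'_n$, and $W_h$ to $X'_i$ for $h>i$.
\end{enumerate}
A \emph{chain} is a sequence of gadgets in which the right station of each gadget is the left station of the next. The two gadgets use the same order of cells, but may group the cells into different classes.

\begin{lemma}\label{lem:chain}
A chain is a connected unit interval graph with clique number $k$.
\end{lemma}

\begin{proof}
Connectivity is clear. The later neighbors of a vertex are the later vertices of its own clique together with an initial part of the next clique. This initial part grows as the vertex moves to the right. Hence the displayed order is an umbrella ordering, and Property \ref{pr:unit} applies.

By considering its first vertex, we see that every clique lies in a station or in one of the sets
\[
X_{\ge h}\cup Y_{<h},\quad Y_{\ge h}\cup\{z_1,\dots,z_{h-1}\},\quad Z\cup W,\quad W_{\ge h}\cup X'_n\cup X'_{<h}.
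\]
We have $|Y_{\le i}|<|X_{\le i}|$, $|Y_i|\ge1$ and $|W_i|<|X_i|$ for all relevant $i$. So each of these sets has at most $k$ vertices.
\end{proof}

\subsection{What the Gadget Forces}
Given a $(2k-2)$-labeling $f$, call $\lfloor f(v)/2\rfloor$ the slot of a vertex $v$, and let $\sigma(Q)$ be the set of slots of a vertex set $Q$. Adjacent vertices have different slots. The next lemma says that each class keeps almost all its slots, and that the first $j$ classes are tested for consecutiveness.

\begin{lemma}\label{lem:force}
Every $(2k-2)$-labeling of a gadget satisfies the following.
\begin{enumerate}
\item[(i)] $\sum_{i=1}^n|\sigma(X_i)\setminus\sigma(X'_i)|\le10N^2$.
\item[(ii)] If all $\tau_i$ equal one, then $\sigma(X_{\le j})$ is an interval.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\Lambda_i=\sigma(X_{\le i})$ and $\Lambda_0=\emptyset$. By (E1), $\sigma(Y_{\le i})\subseteq\Lambda_i$. Since $Y$ is a clique with at least $k-N$ vertices, at most $N$ slots lie outside $\sigma(Y)$. We first show that
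\begin{equation}\label{eq:W}
|\sigma(W_{\le i})\setminus\Lambda_i|\le N\qquad(1\le i\le n-1).
\end{equation}

Every vertex of $W$ is within distance two of all of $K'$, through $X'_n$, so its label is odd. Every vertex of $Y$ is within distance two of all of $X_{>1}$, through $Y_1$. So its label is odd unless its slot is in $\Lambda_1$.

Now let $s\in\sigma(Y)\setminus\Lambda_i$. Then $s$ is the slot of a vertex $y\in Y_{>i}$, and $f(y)=2s+1$. The vertex $z_i$ is adjacent to $y$ and to all of $W_{\le i}$. Hence no vertex of $W_{\le i}$ has label $2s+1$, and so $s\notin\sigma(W_{\le i})$. Therefore $\sigma(W_{\le i})\setminus\Lambda_i$ is disjoint from $\sigma(Y)$, which proves (\ref{eq:W}).

Since $|W|\ge|\Lambda_{n-1}|-3N$, the case $i=n-1$ of (\ref{eq:W}) gives
\begin{equation}\label{eq:W2}
|\Lambda_{n-1}\setminus\sigma(W)|\le4N .
\end{equation}
For $1\le i\le n-1$, put
\[
T_i=\sigma(X_i\cup\dots\cup X_{n-1}),\qquad T'_i=\sigma(X'_i\cup\dots\cup X'_{n-1}),
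\]
and put $T_n=T'_n=\emptyset$. By (E4), $\sigma(W_{\ge i})\subseteq T'_i$. Hence a slot of $T_i\setminus T'_i$ lies in $\Lambda_{n-1}\setminus\sigma(W)$ or in $\sigma(W_{<i})\setminus\Lambda_{i-1}$. By (\ref{eq:W}) and (\ref{eq:W2}), $|T_i\setminus T'_i|\le5N$. As $|T_i|=|T'_i|$, also $|T'_i\setminus T_i|\le5N$.

For $i<n$, the set $\sigma(X_i)\setminus\sigma(X'_i)$ is contained in $(T_i\setminus T'_i)\cup(T'_{i+1}\setminus T_{i+1})$. For $i=n$ it equals $T'_1\setminus T_1$. Each of the $n\le N$ terms in (i) is therefore at most $10N$.

(ii) Every $y\in Y_{\le j}$ is adjacent to $X_n$, so it is within distance two of all of $K$. Its label is thus an odd number $2s+1$. The labels $2s$ and $2s+2$ both occur on $K$, at vertices not adjacent to $y$. Hence $s,s+1\in\Lambda_j$. The $jL-1$ vertices of $Y_{\le j}$ give $jL-1$ distinct pairs of consecutive integers in $\Lambda_j$. Since $|\Lambda_j|=jL$, it is an interval.
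\end{proof}

\subsection{Labeling a Chain}
Suppose that every station of a chain is given an arrangement, so that each cell is given a block. We call this choice \emph{consistent} if the following hold in every gadget:
\begin{itemize}
\item for each $i$, the classes $X_i$ and $X'_i$ are given the same set of blocks;
\item if $j>1$, the blocks given to $X_{\le j}$ are consecutive.
\end{itemize}

\begin{lemma}\label{lem:extend}
A chain with a consistent choice of arrangements has a $(2k-2)$-labeling.
\end{lemma}

\begin{proof}
Label each cell with the numbers $2s$, where $s$ ranges over its block. Let \emph{gap} $s$ be the pair of slots $\{s,s+1\}$. Each block contains $L-1$ gaps, its \emph{inner gaps}. In each gadget we proceed as follows.
\begin{itemize}
\item Assign the inner gaps of the blocks of $X_i$ to distinct vertices of $Y_i$. Assign to the $j-1$ remaining vertices of $Y_j$ the $j-1$ gaps between consecutive blocks of $X_{\le j}$.
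\item Assign the inner gaps of the blocks of $X_i$, except the first two of each block, to the vertices of $W_i$.
\item Label a vertex with gap $s$ by $2s+1$. Label $z_i$ by $2s$, where $s$ is the second slot of one of the blocks of $X_i$.
\end{itemize}

Consider adjacent vertices first. Within each of $K,Y,Z,W$ the labels are distinct and have equal parity. On an edge of type (E1)--(E4) the parities differ, so we must only exclude a difference of one. For $y\in Y_i$, the labels $f(y)\pm1$ occur in $K$ only on $X_{\le i}$. The labels $f(z_i)\pm1$ occur in $Y$ only on $Y_i$, and do not occur on $W$. For $w\in W_i$, the labels $f(w)\pm1$ occur in $K'$ only on $X'_i$. None of these pairs is adjacent.

It remains to show that two vertices $x<x'$ with the same label are at distance at least three. If a vertex whose label differs from $f(x)$ by one lies between them, it is adjacent to neither, and Property \ref{pr:between} applies.

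Suppose the label is odd. A station between $x$ and $x'$ would supply such a vertex. If there is none, then $x\in Y_i$ and $x'\in W_i$ in the same gadget. In that case
\[
N[x]\subseteq K\cup Y\cup\{z_1,\dots,z_{i-1}\},\qquad N[x']\subseteq\{z_i,\dots,z_{n-1}\}\cup W\cup K',
\]
and these sets are disjoint.

Suppose the label is even. Every slot belongs to an inner gap, so the set $Y$ of any gadget lying between $x$ and $x'$ supplies such a vertex. If there is none, then $x=z_i$ and $x'\in X'_i$ in the same gadget. Now $N[x]\subseteq Y\cup Z\cup W_{\le i}$, while the neighbors of $x'$ that precede $K'$ lie in $W_{>i}$. Again the closed neighborhoods are disjoint.
\end{proof}

\subsection{The Reduction}
A \emph{testing lap} for an arc $J$ is a chain of $N$ gadgets whose classes are single cells, and whose first station begins with track $1$. Each gadget moves the last track to the front. So the last station again begins with track $1$, and exactly one gadget has a left station that begins with the first track of $J$. That gadget has $j=|J|$, and the others have $j=1$.

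The \emph{mixing lap} is a chain of two gadgets with $n=2$ and $j=1$. The classes of the first gadget consist of the cells of $U$ and of $S$, in this order. Those of the second consist of the cells of $S$ and of $U$. This lap also starts and ends with a station that begins with track $1$.

Let $G$ be the chain formed by the following laps, in order:
\begin{enumerate}
\item a testing lap for each ladder arc and for the complement of each ladder arc;
\item the mixing lap;
\item a testing lap for each item arc.
\end{enumerate}
There are $(4m-2+r)N+2\le4N^2$ gadgets, so $G$ can be built in polynomial time.

\begin{theorem}\label{thm:unit}
It is NP-complete to decide whether a connected unit interval graph $G$ satisfies $\lambda(G)=2\omega(G)-2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:chain}, it suffices to show that the chain $G$ has a $(2k-2)$-labeling if and only if the instance is solvable.

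Suppose the instance is solvable. Give $\pi$ to all stations up to and including the first station of the mixing lap, and give $\pi'$ to all later ones. By (\ref{eq:pi}) and Lemma \ref{lem:encode}, this choice is consistent. Lemma \ref{lem:extend} yields the labeling.

Conversely, take a $(2k-2)$-labeling. Let $P$ and $P'$ be the layouts of the first and last stations of the mixing lap, and put $\delta=40N^4$. By Lemma \ref{lem:force}(i), the layouts at the two ends of a gadget in a testing lap differ on at most $10N^2$ slots. Hence the layout of any station before the mixing lap differs from $P$ on at most $\delta$ slots. The same holds for $P'$ and the stations after that lap. Lemma \ref{lem:force}(ii) now gives conditions (a) and (c) of the Decoding Lemma. Applied to the two gadgets of the mixing lap, Lemma \ref{lem:force}(i) shows that $P[U]$ and $P'[U]$ are $20N^2$-close, which gives (b). Since $L>12N\delta$, the instance is solvable.
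\end{proof}

\section{Extension to $L(p,1)$-labeling}\label{sec:ext}
For $p\ge3$ there are at least two labels between consecutive multiples of $p$, so the parity argument for (\ref{eq:W}) is unavailable. The additional labels, however, let us replace the vertices $z_i$ by direct edges.

\begin{theorem}\label{thm:unitp}
For every fixed $p\ge3$, it is NP-complete to decide whether a connected unit interval graph $G$ satisfies $\lambda_{p,1}(G)=p(\omega(G)-1)$.
\end{theorem}

\begin{proof}
In each gadget, delete $Z$ and join $Y_h$ to $W_i$ for all $h>i$. The order remains an umbrella ordering, and the chain remains connected. The new cliques $Y_{\ge h}\cup W_{<h}$ have at most $|Y|<k$ vertices, so Lemma \ref{lem:chain} still holds. We check Lemmas \ref{lem:force} and \ref{lem:extend} for $p(k-1)$-labelings. The proof of Theorem \ref{thm:unit} then applies unchanged.

A station now uses exactly the labels $ps$ with $s\in[k]$. Define the slot of $v$ as $\lfloor f(v)/p\rfloor$, so that adjacent vertices again have different slots. A slot in $\sigma(Y)\setminus\Lambda_i$ belongs to a vertex of $Y_{>i}$, which is adjacent to all of $W_{\le i}$. This proves (\ref{eq:W}), and the rest of Lemma \ref{lem:force}(i) follows as before. For part (ii), a vertex $y\in Y_{\le j}$ is within distance two of all of $K$, so $ps<f(y)<p(s+1)$ for its slot $s$. Neither $ps$ nor $p(s+1)$ can occur on a neighbor of $y$. Hence $s,s+1\in\Lambda_j$, and the same count applies.

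For Lemma \ref{lem:extend}, label the stations by $ps$ in place of $2s$, and assign gaps to $Y$ and $W$ as before. A vertex with gap $s$ is labeled $p(s+1)-1$ if it lies in $Y$, and $ps+1$ if it lies in $W$. Edges inside the cliques and edges of types (E1) and (E4) are handled as before.

For a new edge, let $y\in Y_h$ have gap $s$ and let $w\in W_i$ have gap $s'$, where $h>i$. Both $s'$ and $s'-1$ are inner gaps of a block of $X_i$, so in $Y$ they are assigned to $Y_i$. Thus $s\ge s'+1$ or $s\le s'-2$. The difference $f(y)-f(w)=p(s-s'+1)-2$ is then at least $2p-2$ or at most $-p-2$, as required.

Finally, the labels on stations, on the sets $Y$ and on the sets $W$ have three different residues modulo $p$. Two vertices with equal labels therefore lie in two stations, in two sets $Y$, or in two sets $W$. In the first case a set $Y$ lies between them, and in the other cases a station does. That set contains a vertex whose label differs from theirs by less than $p$. This vertex is adjacent to neither of them, so Property \ref{pr:between} applies.
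\end{proof}

\section{Bipartite Permutation Graphs}\label{sec:bip}
Fix $p\ge2$, and put $c=p-1$ and $L=1300cN^4$. In this section the labels are $0,\dots,k-1$, and we identify them with the slots. Bicliques take the role of stations. One side of a biclique holds an arc of tracks, and the other side holds the complementary arc.

\subsection{Windows}
We use classes $A_x$ and $B_x$ indexed by integers, where index $x$ belongs to the track congruent to $x$ modulo $N$. A \emph{window} is a pair of integers $(\beta,\alpha)$ with $0<\alpha-\beta<N$. It contains the classes
\[
B_\beta,\dots,B_{\alpha-1}\qquad\mbox{and}\qquad A_\alpha,\dots,A_{\beta+N-1}.
\]
So it has one class for each track, and both of its sides are nonempty.

An \emph{ordinary step} passes to another window by increasing $\alpha$ or $\beta$ by one. It replaces one class by a class of the same track on the other side. A \emph{mixing step} passes from $(\beta,\beta+1)$ to $(\beta,\beta+1+mD)$, where $N$ divides $\beta$. The result is a window because $m\ge2$. This step simultaneously replaces the $A$-classes of all tracks of $U$ by $B$-classes.

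We form a sequence of windows with $2m+r$ events. Events $1,\dots,2m-1$ test the ladder arcs, event $2m$ is the mixing step from $(8mN,8mN+1)$, and the remaining events test the item arcs. If event $t$ tests an arc $J$ with first track $x$, it consists of the \emph{test window}
\[
(4tN+x,\ 4tN+x+|J|),
\]
whose $B$-side has exactly the tracks of $J$.

The values of $\beta$ at successive events differ by at least $3N$, and we connect the events by ordinary steps. To do so, raise $\beta$ to $\alpha-1$, then raise $\alpha$ and $\beta$ alternately until $\beta$ has its target value, and finally raise $\alpha$. Since $2m+r\le2N$, both coordinates stay between $0$ and $10N^2$. Hence there are at most $20N^2$ steps. Classes in different test windows have indices that differ by more than $2N$.

The graph $H$ has an independent set for each class that occurs in the sequence. We join $A_x$ to $B_y$ whenever some window of the sequence contains both. The sizes of the classes are as follows.
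\begin{itemize}
\item A class that lies in no test window is \emph{short}, and has $L-2c$ vertices.
\item In the test window for $J_t$, all classes have $L$ vertices, except that the class of track $\pi^{-1}(|J_t|)$ loses $c$ vertices.
\item In the test window for $I_\ell$, all classes have $L$ vertices, except that the classes of the first and last tracks of $I_\ell$ lose $c$ vertices each. If these tracks coincide, that class loses $2c$.
\end{itemize}
Thus a ladder test window has $k-c$ vertices, and an item test window has $k-2c$. The graph $H$ can be built in polynomial time.

\subsection{Structure of the Graph}
The \emph{lifetime} of a class is the set of times at which it lies in the current window. Since $\alpha$ and $\beta$ never decrease, every lifetime is an interval. Moreover, on each side, both the first time $\mathrm{first}(\cdot)$ and the last time $\mathrm{last}(\cdot)$ are nondecreasing functions of the index.

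Call a sequence of classes a \emph{relay} if its members alternate between the two sides and each lifetime ends before the next begins. The classes of one track form a relay.

\begin{lemma}\label{lem:relay}
Vertices in different classes of a relay are at distance at least three.
\end{lemma}

\begin{proof}
Two such classes on opposite sides share no window, so they are not adjacent. They have no common neighbor because $H$ is bipartite. Suppose two classes on the same side have a common neighbor in a class $C$. The relay has a class $C'$ between them on the same side as $C$. Then $\mathrm{first}(C)<\mathrm{first}(C')$ and $\mathrm{last}(C)>\mathrm{last}(C')$, contrary to monotonicity.
\end{proof}

\begin{lemma}\label{lem:H}
$H$ is a connected bipartite permutation graph with $\mathit{bc}(H)=k-c$.
\end{lemma}

\begin{proof}
Each window is a biclique, and successive windows share a class, so $H$ is connected. Order each side by class index, breaking ties arbitrarily. Let $a<a'$ and $b<b'$, where $ab'$ and $a'b$ are edges. Then
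\[
\mathrm{first}(a)\le\mathrm{first}(a')\le\mathrm{last}(b)\le\mathrm{last}(b'),
\]
\[
\mathrm{first}(b)\le\mathrm{first}(b')\le\mathrm{last}(a)\le\mathrm{last}(a').
\]
Hence $ab$ and $a'b'$ are edges, and Property \ref{pr:bip} applies.

By Lemma \ref{lem:relay}, a biclique meets at most one class of each track. If it meets a short class, it has at most $k-2c$ vertices. Otherwise all its classes lie in test windows. Adjacent classes have indices that differ by less than $N$, so they all lie in the same test window. The biclique then has at most $k-c$ vertices, and ladder test windows attain this bound.
\end{proof}

\subsection{The Reduction}

\begin{theorem}\label{thm:bip}
For every fixed $p\ge2$, it is NP-complete to decide whether a connected bipartite permutation graph $H$ satisfies $\lambda_{p,1}(H)=\mathit{bc}(H)+p-2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:H}, $\mathit{bc}(H)+p-2=k-1$. We show that $H$ has a $(k-1)$-labeling if and only if the instance is solvable.

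Suppose the instance is solvable. A class that first appears before the mixing step is given the block of its track under $\pi$. Every other class is given the block of its track under $\pi'$. Since $\pi$ and $\pi'$ agree on $S$, each window uses every block exactly once. The classes given any one block form a relay, because the mixing step moves all blocks of $\pi(U)=\pi'(U)$ from the $A$-side to the $B$-side.

Label each class injectively from its block, omitting labels as follows.
\begin{itemize}
\item A short class omits the $c$ smallest and the $c$ largest labels of its block.
\item The reduced class of a ladder test window omits the $c$ largest labels.
\item In the test window for $I_\ell$, the class of the first track of $I_\ell$ omits the $c$ smallest labels, and that of the last track omits the $c$ largest.
\end{itemize}
By Lemma \ref{lem:relay}, vertices with equal labels are at distance at least three. Two adjacent classes have different blocks, so their labels differ by at least $c+1=p$ if one of them is short. Otherwise they lie on opposite sides of the same test window. By (\ref{eq:pi}) and Lemma \ref{lem:encode}, the $B$-side of that window has consecutive blocks, and it omits $c$ labels at each end that borders a block of the $A$-side. Again the labels differ by at least $p$.

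Conversely, take a $(k-1)$-labeling. The vertices of a window have distinct labels, and at most $2cN$ labels are unused in it. Map each used label to the track of its class, and distribute the unused labels so as to obtain a layout.

Consider an ordinary step and a label used in both of its windows. If the label is on a surviving class, it stays on the same track. Otherwise it passes from the removed class to the new class, which again has the same track. So the two layouts differ on at most $4cN$ slots. Let $P$ and $P'$ be the layouts just before and just after the mixing step. The same argument shows that $P[U]$ and $P'[U]$ are $4cN$-close.

Now consider a test window for an arc $J$, with layout $Q$. It has $k-wc$ vertices, where $w=1$ for a ladder arc and $w=2$ for an item arc. Read its labels in increasing order. Each change of side requires $c$ unused labels in between, so there are at most $w$ changes. Hence some set $F$ contains all labels of the $B$-side and none of the $A$-side, where $F$ is an initial or final segment of $[k]$ if $w=1$, and a cyclic interval if $w=2$. The sets $F$ and $Q[J]$ differ only in unused labels, so they are $2c$-close.

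Put $\delta=100cN^3$, which exceeds $20N^2\cdot4cN+2c$. Summing the errors over the steps shows that $P$ and $P'$ satisfy conditions (a)--(c) of the Decoding Lemma. Since $L>12N\delta$, the instance is solvable.
\end{proof}

\section{Proof of the Decoding Lemma}\label{sec:decode}
We first locate the ladder arcs, then the set $P'[U]$, and finally the items.

\begin{claim}\label{cl:end}
Each $P[J_t]$ is $6\delta$-close to the initial or the final segment of $[k]$ of size $|J_t|L$.
\end{claim}

\begin{proof}
By (a), there are intervals $F$ and $F'$ that are $\delta$-close to $P[J_t]$ and to its complement, respectively. Then $F'$ is $2\delta$-close to $[k]\setminus F$. Since $|F|\ge L-\delta>2\delta$, the interval $F'$ does not contain $F$. It therefore cannot have elements on both sides of $F$.

So one of the two, possibly empty, parts of $[k]\setminus F$ is disjoint from $F'$, and this part has at most $2\delta$ elements. Adding it to $F$ gives an initial or final segment that is $3\delta$-close to $P[J_t]$. Its size differs from $|J_t|L$ by at most $3\delta$, and correcting the size proves the claim.
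\end{proof}

The hypotheses of the lemma are unchanged if we reverse the order of the slots in both layouts. We may thus assume that the segment for $J_1$ is initial. Every $P[J_t]$ contains $P[J_1]$, and hence contains at least $L-6\delta>6\delta$ slots of block $1$. A final segment of size $|J_t|L\le k-L$ contains none of these slots. Therefore the segment in Claim \ref{cl:end} is initial for every $t$.

Let $C$ be the union of the bins.

\begin{claim}\label{cl:bins}
$P'[U]$ is $12m\delta$-close to $C$.
\end{claim}

\begin{proof}
A track lies in an odd number of the arcs $J_1,\dots,J_{2m-1}$ exactly when it belongs to $U$. So $P[U]$ is the symmetric difference of the sets $P[J_t]$. The symmetric difference of the initial segments of sizes $|J_t|L$ is $C$. Hence $P[U]$ is $6(2m-1)\delta$-close to $C$, and (b) completes the proof.
\end{proof}

For each item, let $F_\ell$ be a cyclic interval that is $\delta$-close to $P'[I_\ell]$. Since $P'[I_\ell]\subseteq P'[U]$, Claim \ref{cl:bins} shows that $F_\ell$ has at most $(12m+1)\delta<L$ slots outside $C$. Thus it contains no whole separator. Bins and separators alternate cyclically, so $F_\ell$ meets at most one bin. Assign item $\ell$ to that bin, or to an arbitrary bin if there is none.

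Fix a bin, and let $R$ be the set of items assigned to it. The sets $P'[I_\ell]$ are disjoint and have sizes $a_\ell L$. For $\ell\in R$, a slot of $P'[I_\ell]$ lies in the bin, or in $P'[U]\setminus C$, or in $P'[I_\ell]\setminus F_\ell$. Since $12m+r\le12N$, we obtain
\[
L\sum_{\ell\in R}a_\ell\ \le\ DL+12m\delta+r\delta\ <\ (D+1)L .
\]
So every bin receives items of total size at most $D$. The items sum to $mD$, so each of the $m$ bins receives exactly $D$. This proves Lemma \ref{lem:decode}. \hfill$\Box$

\section{Concluding Remarks}\label{sec:conclusion}\label{sec:end}
For every fixed $p\ge2$, $L(p,1)$-labeling is NP-hard on unit interval graphs and on bipartite permutation graphs, whereas it takes linear time on trees. The largest label must be allowed to grow in these results. If it is bounded, then so are the degree and the treewidth in both classes, and the algorithm of \cite{HKO} applies.

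Two questions are not answered here. Theorem \ref{thm:unit} separates the first of Sakai's three values from the other two. We do not know the complexity of deciding whether $\lambda=2\omega$, nor whether an additive error of one can be achieved in polynomial time for unit interval graphs. Also, for $L(p,q)$-labeling, where vertices at distance two must differ by at least $q$, scaling extends our theorems to all $p>q$ with $q$ dividing $p$. The other ratios remain to be classified.

\end{document}
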